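\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\length}{length}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\title[Steinberg tensor products without good filtrations]{Steinberg tensor products without good filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
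\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}

\begin{document}
\begin{abstract}
We show that the tensor product of the Steinberg module with a simple module of restricted highest weight need not have a good filtration. This disproves the direction of Donkin's $(p,r)$-filtration conjecture that was left open by the counterexamples of Bendel, Nakano, Pillen and Sobaje. Our examples are in characteristic $2$ and occur in types $B_n$ for $n \ge 5$, in types $C_n$ and $D_n$ for $n \ge 6$, and in types $E_7$ and $E_8$. The one of smallest rank is $\St \otimes L(\omega_2+\omega_4)$ for $\Spin_{11}$. All of them come from a single module for $F_4$, which we construct using the reducibility of the adjoint representation in special characteristic.
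\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $G$ be a simply connected semisimple group over an algebraically closed field $k$ of characteristic $p>0$. A fundamental theorem of Wang, Donkin and Mathieu \cite{Mat} says that the class of $G$-modules with a good filtration, i.e.\ a filtration by induced modules $\nabla(\lambda)$, is closed under tensor products. Most simple modules $L(\lambda)$ lie outside this class, but it has long been expected that tensoring with a Steinberg module $\St_r$ brings them into it. A good $(p,r)$-filtration is a filtration whose layers are of the form $L(\lambda) \otimes \nabla(\nu)^{(r)}$, where $\lambda$ is $p^r$-restricted and $(r)$ denotes the $r$-th Frobenius twist.

\begin{conjecture*}[Donkin, 1990; see \cite{KN,BNPS1}]
A $G$-module $M$ has a good $(p,r)$-filtration if and only if $\St_r \otimes M$ has a good filtration.
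\end{conjecture*}

Bendel, Nakano, Pillen and Sobaje \cite{BNPS1} showed that the `if' direction fails for $G_2$ in characteristic $2$. The `only if' direction is equivalent to the following statement:
\begin{equation}\label{eq: donkin}
\St_r \otimes L(\lambda) \text{ has a good filtration for every $p^r$-restricted weight } \lambda. \tag{D}
\end{equation}
By duality, \eqref{eq: donkin} says that these tensor products are tilting modules. Andersen \cite{And} proved it for $p \ge 2h-2$, where $h$ is the Coxeter number. Kildetoft and Nakano \cite{KN} treated further cases and showed that \eqref{eq: donkin} follows from Donkin's tilting module conjecture. In \cite{BNPS2} it was proved for $p \ge 2h-4$ and for all groups of rank two. The tilting module conjecture is now known to fail in many types \cite{BNPS1,BNPS3}, but this does not decide \eqref{eq: donkin}. For instance, \eqref{eq: donkin} holds for $G_2$ in characteristic $2$, where the tilting module conjecture is false. To our knowledge, no counterexample to \eqref{eq: donkin} was known.

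We prove that \eqref{eq: donkin} is false, so both directions of the conjecture fail.

\begin{mainthm}[Theorem \ref{thm: all types}]\label{main: A}
Let $p=2$ and let $G$ be of type $B_n$ with $n \ge 5$, of type $C_n$ or $D_n$ with $n \ge 6$, or of type $E_7$ or $E_8$. Then for every $r \ge 1$ there is a $2^r$-restricted weight $\lambda$ such that $\St_r \otimes L(\lambda)$ has no good filtration.
\end{mainthm}

In type $B$ we can name the weight. We write $\St = \St_1$ and number the fundamental weights as in Bourbaki.

\begin{mainthm}[Theorem \ref{thm: type B}]\label{main: B}
Let $p=2$ and $G = \Spin_{2n+1}$ with $n \ge 5$. Then $\St \otimes L(\omega_{n-3} + \omega_{n-1})$ has no good filtration.
\end{mainthm}

The proofs combine a general obstruction with a construction in small characteristic. The obstruction is valid for all $p$. Let $\alpha$ be a simple root with fundamental weight $\omega$ and negative root vector $f_\alpha$. We call a module $\alpha$-admissible if it has highest weight $p\omega$ with multiplicity one and $f_\alpha$ does not kill the corresponding weight space.

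\begin{mainthm}[Theorem \ref{thm: obstruction}]\label{main: C}
Assume that $p\omega - \alpha$ is restricted. Let
\begin{equation*}
0 \rightarrow M \rightarrow P \rightarrow Z^{(1)} \rightarrow 0
\end{equation*}
be an exact sequence in which $P$ is $\alpha$-admissible and $Z \subset \nabla(\omega)$ is a submodule such that $G$ acts trivially on $\nabla(\omega)/Z$. Then for all $j \ge 1$,
\begin{equation*}
\Ext^j_G(\nabla(\omega), k) \neq 0 \quad \Longrightarrow \quad \Ext^{j-1}_G(M, \St \otimes \St) \neq 0.
\end{equation*}
\end{mainthm}

The extensions between $\nabla(\omega)^{(1)}$ and modules of highest weight $p\omega-\alpha$ go back to Jantzen \cite{Jan1}. In \cite{BNPS1,BNPS3}, extensions of this kind are used to contradict the tilting module conjecture when $\nabla(\omega)$ is not tilting. Theorem \ref{main: C} carries that strategy into higher cohomological degrees, and it is the degrees $j \ge 2$ that bear on \eqref{eq: donkin}. The difficulty in applying it is to keep unwanted Frobenius twists out of the composition factors of $M$.

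For this we borrow the idea behind Antor's realization of affine Hecke algebras with unequal parameters \cite{Ant} (see also \cite{AE}). In special characteristic the short roots give rise to a submodule of the adjoint representation, so long and short roots can be handled separately. We use the following instance.

\begin{theorem*}[\cite{Hog,Hiss}]
Let $\mathfrak{f}$ be the Lie algebra of $F_4$ in characteristic $2$. The short root vectors generate a submodule $\mathfrak{f}_s \subset \mathfrak{f}$, and both $\mathfrak{f}_s$ and $\mathfrak{f}/\mathfrak{f}_s$ are simple of dimension $26$.
\end{theorem*}

Using the isogeny with kernel $\mathfrak{f}_s$, we construct an admissible extension of $(\mathfrak{f}^*)^{(1)}$ which is killed by $\mathfrak{f}_s$ and whose kernel has no trivial composition factor. Since the long roots account for all of $\mathfrak{f}/\mathfrak{f}_s$, the composition factors of the kernel stay simple for $\Spin_9$, $\Sp_8$ and $\Spin_8$. Viewing these groups inside Levi subgroups of $\Spin_{11}$, $\Sp_{12}$ and $\Spin_{12}$, we obtain the sequences needed for Theorem \ref{main: C}. The use of special isogenies in representation theory originates with Steinberg \cite{Ste}, and they were applied to extension problems by Dowd and Sin \cite{DS}.

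Our results say nothing about \eqref{eq: donkin} in odd characteristic or in type $A$. In types $C_6$ and $D_6$ we locate the weight $\lambda$ in a short list but do not single it out.

The plan of the paper is as follows. Section \ref{sec: obstruction} contains the proof of Theorem \ref{main: C}. In Section \ref{sec: F4} we construct the module for $F_4$ and pass to the classical groups of rank four. In Section \ref{sec: cohomology} we show that three fundamental Weyl modules have cohomology in degree at least $2$. Theorems \ref{main: A} and \ref{main: B} are deduced in Section \ref{sec: counterexamples}. The standard results that we use are collected in Appendix \ref{sec: appendix}.

\section{A cohomological obstruction}\label{sec: obstruction}
Unless stated otherwise, modules are rational and finite-dimensional over $k$. Fix a maximal torus $T \subset G$ with character lattice $X(T)$, and let $B \supset T$ be the Borel subgroup of the negative roots. Let $U^+$ be the unipotent radical of the opposite Borel subgroup. We write $\nabla(\lambda) = \ind_B^G \lambda$ for the induced module, $\Delta(\lambda)$ for the Weyl module and $\chi(\lambda)$ for their common character. We fix a Chevalley basis with root vectors $e_\beta$ and $f_\beta = e_{-\beta}$. Frobenius kernels are denoted by $G_r$, and `restricted' means $p$-restricted. Set
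\begin{equation*}
\zeta := (p-1)\rho, \qquad \St = L(\zeta), \qquad \E := \St \otimes \St,
\end{equation*}
and let $s_{\pm} \in \St$ be non-zero vectors of weight $\pm \zeta$. We identify $\St$ with its dual. This gives an embedding $\iota : k \rightarrow \E$ with image $\E^{G_1}$.

\subsection{Admissible modules}
Fix a simple root $\alpha$ with fundamental weight $\omega$, and put $\mu := p\omega - \alpha$. The weight $\mu$ is dominant.

\begin{definition}
A $G$-module $P$ is $\alpha$-admissible if all its weights are $\le p\omega$, the weight space $P_{p\omega}$ is one-dimensional, and $f_\alpha P_{p\omega} \neq 0$.
\end{definition}

Let $J$ be the $B$-module with basis $d_0, d_1$ of weights $p\omega, \mu$ such that $f_\alpha d_0 = d_1$. It exists because $\alpha$ is simple. Define $\tilde{P} := \ind_B^G J$. By Kempf's vanishing theorem there is an exact sequence
\begin{equation}\label{eq: P tilde}
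0 \rightarrow \nabla(\mu) \rightarrow \tilde{P} \rightarrow \nabla(p\omega) \rightarrow 0.
\end{equation}

\begin{lemma}\label{lem: universal}
The module $\tilde{P}$ is $\alpha$-admissible. Every $\alpha$-admissible module $P$ has a homomorphism to $\tilde{P}$ which is non-zero on $P_{p\omega}$.
\end{lemma}
\begin{proof}
The conditions on the weights follow from \eqref{eq: P tilde}. The evaluation map $\tilde{P} \rightarrow J$ is $B$-equivariant and maps $\tilde{P}_{p\omega}$ onto $kd_0$, so $f_\alpha \tilde{P}_{p\omega} \neq 0$.

Let $P$ be $\alpha$-admissible with $P_{p\omega} = kv$. Choose a $T$-equivariant map $P \rightarrow J$ with $v \mapsto d_0$ and $f_\alpha v \mapsto d_1$. The only weight of $P$ above $\mu$ is $p\omega$, so this map is $B$-equivariant. Now apply Frobenius reciprocity.
\end{proof}

\subsection{Factoring through a Weyl filtration}
Let $Y := \nabla(\omega)^{(1)}$.

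\begin{proposition}\label{prop: factorization}
Assume that $\mu$ is restricted and let $P$ be $\alpha$-admissible. Then every homomorphism $P \rightarrow \E \otimes Y$ factors through a module with a Weyl filtration.
\end{proposition}
\begin{proof}
The weight $\sigma := \zeta - \mu$ is dominant and satisfies $\langle \sigma, \alpha^\vee \rangle = 1$. By Lemma \ref{lem: good filtrations}, the module
\begin{equation*}
I := \nabla(\sigma)^* \otimes \St
\end{equation*}
has a Weyl filtration. By Lemma \ref{lem: Steinberg} we have
\begin{equation*}
\Hom_G(P, \E \otimes Y) \cong \Hom_G(\St \otimes P, \nabla(\zeta + p\omega)).
\end{equation*}
This space has dimension at most one, since $\zeta + p\omega$ has multiplicity one in $\St \otimes P$. It is therefore enough to construct homomorphisms $\phi : P \rightarrow I$ and $\psi : I \rightarrow \E \otimes Y$ with $\psi \phi \neq 0$. Let $v \in P$, $v_\sigma \in \nabla(\sigma)$ and $y \in Y$ be highest weight vectors. The weight space $\nabla(\sigma)_{\sigma - \alpha}$ is the line spanned by $f_\alpha v_\sigma$.

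We first construct $\phi$. The module $P \otimes \nabla(\sigma)$ has highest weight $\zeta + \alpha$, and this is its only weight above $\zeta$. By admissibility, the vectors $f_\alpha v \otimes v_\sigma$ and $v \otimes f_\alpha v_\sigma$ are linearly independent. So there is a linear form on the $\zeta$-weight space which kills their sum $f_\alpha(v \otimes v_\sigma)$ but does not kill $v \otimes f_\alpha v_\sigma$. Extended by zero, it is a $B$-homomorphism $P \otimes \nabla(\sigma) \rightarrow k_\zeta$. Frobenius reciprocity gives a map $P \otimes \nabla(\sigma) \rightarrow \nabla(\zeta) = \St$, and hence a homomorphism $\phi : P \rightarrow I$ with $\phi(v) \neq 0$.

Let $\mathfrak{u} := \Dist(U^+_1)$, and let $\Lambda$ span the socle of $\mathfrak{u}$. It has weight $2\zeta$. The module $\St$ is free over $\mathfrak{u}$ with basis $s_-$. Thus, for every $G$-module $A$, the map
\begin{equation}\label{eq: integral}
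A \rightarrow (A \otimes \St)^{U_1^+}, \qquad a \mapsto \Lambda (a \otimes s_-)
\end{equation}
is bijective and raises weights by $\zeta$. Since $\phi(v)$ is fixed by $U^+$, we get
\begin{equation}\label{eq: phi v}
\phi(v) = \Lambda(a \otimes s_-)
\end{equation}
for a non-zero vector $a \in \nabla(\sigma)^*$ of weight $p\omega - \zeta = -(\sigma - \alpha)$. In particular, $a(f_\alpha v_\sigma) \neq 0$.

Next we construct $\psi$. Since $\langle \sigma + \zeta, \alpha^\vee \rangle = p$, the vector $f_\alpha(v_\sigma \otimes s_+)$ is killed by $e_\alpha$. It is killed by all other divided powers of positive root vectors for weight reasons. Hence
\begin{equation*}
x := f_\alpha(v_\sigma \otimes s_+) \otimes y \in \nabla(\sigma) \otimes \St \otimes Y = I^* \otimes Y
\end{equation*}
is fixed by $U^+$. Its weight is $\sigma + \zeta - \alpha + p\omega = 2\zeta$, so it defines a map $\Delta(2\zeta) \rightarrow I^* \otimes Y$. The target is isomorphic to $\nabla(\sigma) \otimes \nabla(\zeta + p\omega)$ and has a good filtration. The module $\Delta(2\zeta)$ embeds in $\E^*$, and the quotient has a Weyl filtration. By Lemma \ref{lem: good filtrations}, our map extends to a homomorphism $\E^* \rightarrow I^* \otimes Y$ which sends a highest weight vector $\xi \in \E^*$ to $x$. Let $\psi : I \rightarrow \E \otimes Y$ be the corresponding homomorphism. By construction,
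\begin{equation}\label{eq: psi}
(\xi \otimes 1)\, \psi(a \otimes s_-) = a(f_\alpha v_\sigma) \langle s_+, s_- \rangle\, y \neq 0.
\end{equation}

Finally, let $\ell : Y \rightarrow k$ be the linear form with $\ell(y) = 1$ which kills the other weight spaces. The vector $(1 \otimes \ell) \psi(a \otimes s_-) \in \E$ has weight $-2\zeta$. By \eqref{eq: psi} it equals $c\, s_- \otimes s_-$ with $c \neq 0$. Since $G_1$ acts trivially on $Y$, the map $1 \otimes \ell$ commutes with $\Lambda$. Using \eqref{eq: phi v} and the injectivity of \eqref{eq: integral}, we obtain
\begin{equation*}
(1 \otimes \ell)\, \psi \phi(v) = c\, \Lambda(s_- \otimes s_-) \neq 0. \qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thm: obstruction}
Assume that $\mu$ is restricted. Let $0 \rightarrow M \rightarrow P \rightarrow Z^{(1)} \rightarrow 0$ be exact, where $P$ is $\alpha$-admissible and $Z \subset \nabla(\omega)$ is a submodule such that $G$ acts trivially on $\nabla(\omega)/Z$. If $j \ge 1$ and $\Ext^j_G(\nabla(\omega), k) \neq 0$, then $\Ext^{j-1}_G(M, \E) \neq 0$.
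\end{theorem}
\begin{proof}
Let $c \in \Ext^j_G(\nabla(\omega), k)$ be non-zero. Its restriction to $Z$ is non-zero because $H^j(G,k) = 0$. By Lemma \ref{lem: LHS}, the class $\iota \circ c^{(1)} \in \Ext^j_G(Y, \E)$ restricts to a non-zero class $c' \in \Ext^j_G(Z^{(1)}, \E)$. In the derived category, the pullback of $c'$ to $P$ is the composition
\begin{equation*}
P \longrightarrow Y \xrightarrow{\ \iota \otimes 1\ } \E \otimes Y \xrightarrow{\ 1 \otimes c^{(1)}\ } \E[j].
\end{equation*}
By Proposition \ref{prop: factorization}, this factors through an element of $\Ext^j_G(I, \E)$ for a module $I$ with a Weyl filtration. That group is zero because $\E$ has a good filtration. Hence $c'$ lies in the image of the connecting map $\Ext^{j-1}_G(M, \E) \rightarrow \Ext^j_G(Z^{(1)}, \E)$.
\end{proof}

\section{An extension of the coadjoint representation}\label{sec: F4}
For the rest of the paper, apart from the appendix, we assume $p=2$. Weights are written in Bourbaki's coordinates $\epsilon_1, \epsilon_2, \dots$.

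\subsection{The group $F_4$}
Let $F$ be the simple group of type $F_4$, with Lie algebra $\mathfrak{f}$. To distinguish them from those of the classical groups, we denote its simple roots by $\beta_i$ and its fundamental weights by $\varpi_i$. The long roots are $\pm \epsilon_i \pm \epsilon_j$, and
\begin{equation*}
\beta_1 = \epsilon_2 - \epsilon_3, \qquad \varpi_1 = (1,1,0,0), \qquad \varpi_2 = (2,1,1,0).
\end{equation*}
We have $\mathfrak{f}_s \cong L(\varpi_4)$ and $\mathfrak{f}/\mathfrak{f}_s \cong L(\varpi_1)$. Let $\tau : F \rightarrow F$ be the special isogeny (Lemma \ref{lem: isogeny}), and write $X^\tau$ for the pullback of a module $X$.

\begin{lemma}\label{lem: H1 F4}
We have $H^1(F, L(\varpi_4)) = 0$ and $\Ext^1_F((\mathfrak{f}^*)^\tau, k) = 0$.
\end{lemma}
\begin{proof}
The Weyl modules $\Delta(\varpi_4)$ and $\Delta(\varpi_1)$ have the characters of $\mathfrak{f}_s$ and $\mathfrak{f}$, so they have no trivial composition factor. By Lemma \ref{lem: good filtrations}(iv), $H^1(F,-)$ vanishes on $\mathfrak{f}_s$ and $\mathfrak{f}/\mathfrak{f}_s$. Hence $\Ext^1_F(\mathfrak{f}^*, k) = H^1(F, \mathfrak{f}) = 0$.

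Now consider an extension of $(\mathfrak{f}^*)^\tau$ by $k$. Both ends are killed by $\mathfrak{f}_s$, so the middle term is killed by $[\mathfrak{f}_s, \mathfrak{f}_s]$. The latter is a non-zero submodule of $\mathfrak{f}_s$ and hence equals $\mathfrak{f}_s$. Thus the extension is pulled back along $\tau$ from an extension of $\mathfrak{f}^*$ by $k$, and it splits.
\end{proof}

\begin{lemma}\label{lem: K}
There is a submodule $K \subset \nabla(\varpi_3)$ whose composition factors are among $L(\varpi_3)$ and $L(\varpi_4)$, and such that $F$ acts trivially on $\nabla(\varpi_3)/K$.
\end{lemma}
\begin{proof}
The dominant weights below $\varpi_3$ are $\varpi_1$, $\varpi_4$ and $0$. We have $\varpi_3 - \varpi_1 = \beta_2 + 2\beta_3 + \beta_4$. By Lemma \ref{lem: Levi}, the multiplicity of $L(\varpi_1)$ in $\nabla(\varpi_3)$ is the multiplicity of the trivial module in the module $\nabla(\omega_2)$ for $\Sp_6$. This is zero, because the contravariant form on the zero weight lattice of the corresponding Weyl module is the form of the root lattice $A_2$, which has odd determinant. So $\nabla(\varpi_3)/L(\varpi_3)$ has only the composition factors $L(\varpi_4)$ and $k$. By Lemma \ref{lem: H1 F4} it is the direct sum of a trivial module and a module with all factors $L(\varpi_4)$. Let $K$ be the preimage of the second summand.
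\end{proof}

\begin{proposition}\label{prop: F4}
There is an exact sequence of $F$-modules
\begin{equation*}
0 \rightarrow K^\tau \rightarrow R \rightarrow (\mathfrak{f}^*)^{(1)} \rightarrow 0
\end{equation*}
such that $R$ is $\beta_1$-admissible and killed by $\mathfrak{f}_s$. The composition factors of $K^\tau$ are among $L(\varpi_2)$ and $L(\varpi_1)$.
\end{proposition}
\begin{proof}
The module $(\mathfrak{f}^*)^\tau$ has highest weight $2\varpi_4$ with multiplicity one, so it has a map to $\nabla(2\varpi_4)$ which is non-zero in that weight. Moreover, $2\varpi_4 - \beta_4 = \varpi_3$. Pulling back \eqref{eq: P tilde} for the root $\beta_4$ gives an exact sequence
\begin{equation*}
0 \rightarrow \nabla(\varpi_3) \rightarrow R_1 \rightarrow (\mathfrak{f}^*)^\tau \rightarrow 0
\end{equation*}
in which $R_1$ is $\beta_4$-admissible. By Lemmas \ref{lem: H1 F4} and \ref{lem: K}, the surjection $R_1/K \rightarrow (\mathfrak{f}^*)^\tau$ has a section. Let $R_0 \subset R_1$ be the preimage of the image of this section. Then $R_0$ is an extension of $(\mathfrak{f}^*)^\tau$ by $K$. It contains the highest weight space of $R_1$, so it is $\beta_4$-admissible. By Lemma \ref{lem: isogeny}, the module $R := R_0^\tau$ has the required properties.
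\end{proof}

\subsection{Classical groups of rank four}
For each of the groups $\Spin_9$, $\Sp_8$ and $\Spin_8$ we have $\alpha_2 = \epsilon_2 - \epsilon_3$ and $\omega_2 = (1,1,0,0)$.

\begin{corollary}\label{cor: rank four}
Let $H$ be one of $\Spin_9$, $\Sp_8$ and $\Spin_8$. There is an exact sequence of $H$-modules
\begin{equation*}
0 \rightarrow M_H \rightarrow P_H \rightarrow \nabla_H(\omega_2)^{(1)} \rightarrow 0
\end{equation*}
such that $P_H$ is $\alpha_2$-admissible and the composition factors of $M_H$ are among $L_H(2,1,1,0)$ and $L_H(1,1,0,0)$.
\end{corollary}
\begin{proof}
First let $H \subset F$ be the subgroup of maximal rank with roots $\pm \epsilon_i \pm \epsilon_j$, or the one with roots $\pm \epsilon_i \pm \epsilon_j$ and $\pm \epsilon_i$. These are $\Spin_8$ and $\Spin_9$, since the coroots of the long roots span the coroot lattice of $F$. With $\mathfrak{h} = \Lie H$ we have
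\begin{equation*}
\mathfrak{f} = \mathfrak{h} + \mathfrak{f}_s.
\end{equation*}
The modules $L(\varpi_2)$ and $L(\varpi_1)$ are simple over $\mathfrak{f}$ by Curtis' theorem \cite[II.3.15]{Jan}, and $\mathfrak{f}_s$ kills them. So they are simple over $\mathfrak{h}$, and they restrict to $L_H(2,1,1,0)$ and $L_H(1,1,0,0)$.

Sorting weights by their class modulo the root lattice of $H$ shows that $\mathfrak{h}$ is a direct summand of the $H$-module $\mathfrak{f}$. Moreover, $\mathfrak{h}$ is generated as an $H$-module by a highest root vector. Indeed, the long root spaces are conjugate, each short root vector is the bracket of a long and a short one, and the $[e_\beta, f_\beta]$ span the Cartan subalgebra because $H$ is simply connected. Comparing dimensions gives $\mathfrak{h} \cong \Delta_H(\omega_2)$. So $\nabla_H(\omega_2)^{(1)}$ is a direct summand of $(\mathfrak{f}^*)^{(1)}$. Its preimage $P_H \subset R$ has the required properties, because $\alpha_2 = \beta_1$.

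The module $P_{\Spin_9}$ is killed by the short root vectors. By Lemma \ref{lem: isogeny} it descends along the special isogeny $\Spin_9 \rightarrow \Sp_8$, which changes neither the weights nor the action of $f_{\alpha_2}$. The pullback of $\nabla_{\Sp_8}(\omega_2)$ to $\Spin_9$ has highest weight $\omega_2$ and socle $L(\omega_2)$, so it embeds in $\nabla_{\Spin_9}(\omega_2)$. We take $P_{\Sp_8} \subset P_{\Spin_9}$ to be the preimage of $\nabla_{\Sp_8}(\omega_2)^{(1)}$.
\end{proof}

\begin{remark}
The point of Corollary \ref{cor: rank four} is that $M_H$ has no trivial composition factor. In Section \ref{sec: counterexamples} such a factor would turn into a Frobenius twist with higher cohomology. The splitting argument in Proposition \ref{prop: F4} cannot be run over $H$ itself, because $\Ext^1_H(\nabla_H(\omega_2), k)$ does not vanish.
\end{remark}

\section{Cohomology of fundamental Weyl modules}\label{sec: cohomology}
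In this section $G$ is of type $B_5$, $C_6$ or $D_6$. We denote its rank by $n$ and put $\omega := \omega_{n-2} = \epsilon_1 + \dots + \epsilon_{n-2}$. We detect cohomology of $\Delta(\omega)$ by comparing invariants with an Euler characteristic over $\Z$. The relation between such Euler characteristics and contravariant forms is studied in \cite{AK}.

\subsection{The weight lattices}
Let $V$ be the natural representation over $\mathbb{Q}$. It has basis vectors $u_i, w_i$ of weights $\epsilon_i, -\epsilon_i$, and in type $B$ a further basis vector $z$ of weight $0$. This basis is orthogonal for the contravariant form, with $(u_i,u_i) = (w_i,w_i) = 1$ and $(z,z) = 2$. For $i<j$, the positive root vectors act by
\begin{align*}
e_{\epsilon_i - \epsilon_j} &: u_j \mapsto u_i, \ w_i \mapsto -w_j, & e_{\epsilon_i} &: w_i \mapsto -z, \ z \mapsto 2u_i && (\text{type } B),\\
e_{\epsilon_i + \epsilon_j} &: w_j \mapsto u_i, \ w_i \mapsto \eta u_j, & e_{2\epsilon_i} &: w_i \mapsto u_i && (\text{type } C),
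\end{align*}
and they kill the other basis vectors. Here $\eta = 1$ in type $C$ and $\eta = -1$ otherwise. The operator $f_\beta$ is adjoint to $e_\beta$.

We omit the symbol $\wedge$ and put $h_i := u_i w_i$. The integral Weyl module $\Delta_\Z$ is the lattice in $\bigwedge^{n-2} V$ generated by $u_1 \cdots u_{n-2}$ under the divided powers of the root vectors. The integral induced module $\nabla_\Z$ is its dual lattice in $\Delta_\Z \otimes \mathbb{Q}$ \cite[II.8.17]{Jan}. Let $Q$ be the $2$-primary part of $\nabla_\Z/\Delta_\Z$, and let $\ch Q$ be the character which records the lengths of its weight spaces.

For a set of indices $S$, let $\Gamma_S$ (resp.\ $\Gamma^0_S$) be the lattice of all $\sum_{i \in S} a_i h_i$ with $a_i \in \Z$ and $\sum a_i$ even (resp.\ zero). For $n=6$, we identify the lattice with orthonormal basis $\{h_i h_j\}_{i<j}$ with $\Z^{15}$, and we regard its elements $a = \sum a_{ij} h_i h_j$ as weighted graphs on six vertices. Put $\deg_i a := \sum_{j \neq i} a_{ij}$ and $|a| := \sum_{i<j} a_{ij}$, and define
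\begin{align*}
\Xi_C &:= \{ a \in \Z^{15} \mid \deg_i a = 0 \text{ for all } i \}, \\
\Xi_D &:= \{ a \in \Z^{15} \mid \deg_i a \in 2\Z \text{ for all } i, \ |a| \in 4\Z \}.
\end{align*}

\begin{lemma}\label{lem: lattices}
For the dominant weights $\nu < \omega$, the weight spaces of $\Delta_\Z$ and the lengths of the weight spaces of $Q$ are as follows.
\begin{equation*}
\begin{array}{c||c|c|c}
\text{Type} & \nu & (\Delta_\Z)_\nu & \length Q_\nu \\ \hline
B_5 & \omega_2 & \Z\, u_1 u_2 z & 1 \\
 & \omega_1 & u_1 \Gamma_{\{2,\dots,5\}} & 2 \\
 & 0 & z\, \Gamma_{\{1,\dots,5\}} & 7 \\ \hline
C_6 & \omega_2 & u_1 u_2 \Gamma^0_{\{3,\dots,6\}} & 2 \\
 & 0 & \Xi_C & 9 \\ \hline
D_6 & \omega_2 & u_1 u_2 \Gamma_{\{3,\dots,6\}} & 2 \\
 & 0 & \Xi_D & 14
\end{array}
\end{equation*}
\end{lemma}
\begin{proof}
For $\nu$ in the table and $\beta > 0$, no $\nu + m\beta$ with $m \ge 2$ is a weight. So $(\Delta_\Z)_\nu$ is the sum of the $f_\beta (\Delta_\Z)_{\nu + \beta}$. We have
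\begin{equation*}
f_{\epsilon_i - \epsilon_j}(u_i w_j) = h_j - h_i, \quad f_{\epsilon_i + \epsilon_j}(u_i u_j) = \eta h_i - h_j, \quad f_{\epsilon_i} u_i = z, \quad f_{\epsilon_i}(u_i z) = -2h_i.
\end{equation*}
Starting from the extremal weight vectors and using the Weyl group, this gives all the lattices in the table except $\Xi_C$ and $\Xi_D$. It also shows that $(\Delta_\Z)_0$ is spanned by the $(h_i - h_j)(h_k - h_l)$ in type $C$, and by the $(h_i \pm h_j)(h_k \pm h_l)$ in type $D$. Here the four indices are distinct and the signs are independent.

In type $C$, the generators lie in $\Xi_C$. Conversely, let $a \in \Xi_C$ and let $m$ be the largest index occurring in $a$. The terms involving $h_m$ form an integral combination of elements $h_m(h_k - h_l)$. If $m \ge 4$, we can use a generator to replace each of these by $h_j(h_k - h_l)$ with $j<m$. An element of $\Xi_C$ involving only three indices is zero. Hence $(\Delta_\Z)_0 = \Xi_C$.

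In type $D$, the generators lie in $\Xi_D$. Modulo $2$ they are the $4$-cycles. These span the graphs with even degrees and an even number of edges, because such a graph is a sum of an even number of triangles, and two triangles with a common edge add up to a $4$-cycle. So every element of $\Xi_D$ is congruent modulo $(\Delta_\Z)_0$ to some $2a'$ with $|a'|$ even. This is an integral combination of the elements $2h_i(h_k \pm h_l) \in (\Delta_\Z)_0$. Hence $(\Delta_\Z)_0 = \Xi_D$.

The length of $Q_\nu$ is the $2$-adic valuation of the determinant of $(\Delta_\Z)_\nu$. The lattices $\Gamma_S$ and $\Gamma^0_{\{3,\dots,6\}}$ have determinant $4$, and multiplication by $z$ doubles the form. The lattice $\Xi_D$ has index $2^5 \cdot 4$ in $\Z^{15}$, so its determinant is $2^{14}$. The lattice $\Xi_C$ is primitive in $\Z^{15}$, so it has the same determinant as its orthogonal complement. The six vectors $\sum_{j \neq i} h_i h_j$ span a sublattice of index $2$ in this complement. Their Gram matrix has diagonal entries $5$ and all other entries $1$, so its determinant is $4^5 \cdot 10$. Thus $\Xi_C$ has determinant $2^9 \cdot 5$.
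\end{proof}

\subsection{A non-vanishing result}

\begin{proposition}\label{prop: cohomology}
There is an integer $j \ge 2$ with $\Ext^j_G(\nabla(\omega), k) \neq 0$.
\end{proposition}
\begin{proof}
In type $B_5$, the weights $\omega_1$ and $0$ have multiplicities $1$ and $5$ in $\chi(\omega_2)$, and the weight $0$ has multiplicity $1$ in $\chi(\omega_1)$. In types $C_6$ and $D_6$, the weight $0$ has multiplicity $5$ and $6$ respectively in $\chi(\omega_2)$. So Lemma \ref{lem: lattices} gives
\begin{equation*}
\ch Q = \begin{cases}
\chi(\omega_2) + \chi(\omega_1) + \chi(0) & \text{in type } B_5, \\
2\chi(\omega_2) - \chi(0) & \text{in type } C_6, \\
2\chi(\omega_2) + 2\chi(0) & \text{in type } D_6.
\end{cases}
\end{equation*}
By Lemma \ref{lem: Euler}, the Euler characteristic $\sum_i (-1)^i \length H^i(G_\Z, Q)$ is $1$, $-1$ and $2$ respectively. We claim that $\length H^0(G_\Z, Q)$ is strictly larger. This is clear in type $C_6$.

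Let $x \in \Delta_\Z \otimes \mathbb{Q}$ have weight $0$, and suppose that $e_\beta x \in \Delta_\Z$ for all roots $\beta$. Then $x$ pairs integrally with each $f_\beta (\Delta_\Z)_\beta$, so $x \in \nabla_\Z$. The higher divided powers kill $x$ for weight reasons, so the class of $x$ in $\nabla_\Z/\Delta_\Z$ is invariant. We exhibit such vectors. We give the calculation for positive roots, the one for negative roots being the same.

In type $B_5$, take $x = \frac{1}{2} z (h_1 + \dots + h_5)$. Then
\begin{equation*}
e_{\epsilon_i - \epsilon_j} x = 0, \qquad e_{\epsilon_i + \epsilon_j} x = - z u_i u_j, \qquad e_{\epsilon_i} x = u_i \sum_{j \neq i} h_j.
\end{equation*}
These lie in $\Delta_\Z$ by Lemma \ref{lem: lattices}, since the last sum has four terms. The class of $x$ has order $4$, so $H^0(G_\Z, Q)$ has length at least $2$.

In type $D_6$, take any $a \in \Z^{15}$ whose six degrees have the same parity. Up to sign, $e_{\epsilon_i \pm \epsilon_j} a$ is the product of $u_i u_j$ or $u_i w_j$ with
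\begin{equation*}
\sum_{l \neq i,j} (a_{il} \pm a_{jl}) h_l.
\end{equation*}
The sum of these coefficients is congruent to $\deg_i a + \deg_j a$ modulo $2$, so it is even and $e_{\epsilon_i \pm \epsilon_j} a \in \Delta_\Z$. Such elements $a$ form a lattice of index $2^4$ in $\Z^{15}$, while $\Xi_D$ has index $2^7$. So $H^0(G_\Z, Q)$ has length at least $3$. This proves the claim.

It follows that $H^i(G_\Z, Q) \neq 0$ for some odd $i$. All cohomology of $\nabla_\Z$ vanishes (Lemma \ref{lem: good filtrations}(i)), so $H^{i+1}(G_\Z, \Delta_\Z)$ is a finite group with $2$-primary part $H^i(G_\Z, Q)$. Its reduction modulo $2$ is non-zero and embeds in $H^{i+1}(G_\Z, \Delta_\Z/2\Delta_\Z)$. Extending scalars to $k$, we get
\begin{equation*}
\Ext^{i+1}_G(\nabla(\omega), k) \cong H^{i+1}(G, \Delta(\omega)) \neq 0. \qedhere
\end{equation*}
\end{proof}

\section{The counterexamples}\label{sec: counterexamples}
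\subsection{Types $B_5$, $C_6$ and $D_6$}
We keep $G$, $n$ and $\omega = \omega_{n-2}$ as in Section \ref{sec: cohomology}, and put $\alpha := \alpha_{n-2}$ and $d := n-4$. Exponents in a weight denote repeated coordinates. The weight
\begin{equation*}
\mu = 2\omega - \alpha = (2^d,2,1,1,0)
\end{equation*}
equals $\omega_2 + \omega_4$, $\omega_3 + \omega_5$ and $\omega_3 + \omega_5 + \omega_6$ in types $B_5$, $C_6$ and $D_6$ respectively. So it is restricted.

Let $H$ be the derived group of the Levi subgroup with simple roots $\alpha_{d+1}, \dots, \alpha_n$. It is $\Spin_9$, $\Sp_8$ or $\Spin_8$, and $\alpha$ is its second simple root. If $X$ is a $G$-module with all weights $\le 2\omega$, we write $X^{\tp}$ for the sum of the weight spaces whose first $d$ coordinates equal $2$. This is the truncation of Lemma \ref{lem: Levi}.

\begin{proposition}\label{prop: sequence}
There is an exact sequence $0 \rightarrow M \rightarrow P \rightarrow Z^{(1)} \rightarrow 0$ of $G$-modules with the following properties:
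\begin{enumerate}[label=(\roman*)]
\item $P$ is $\alpha$-admissible;
\item $Z \subset \nabla(\omega)$, and $G$ acts trivially on $\nabla(\omega)/Z$;
\item if $L(\lambda)$ is a composition factor of $M$, then $\lambda \le \mu$, and either $\lambda$ is one of $\mu$ and $(2^d,1,1,0,0)$, or its $d$-th coordinate satisfies $\lambda_d \le 1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\tilde{P}$ and $\tilde{P}_H$ be the modules from \eqref{eq: P tilde} for $G$ and for $H$. By Lemma \ref{lem: Levi} and the five lemma, restriction of functions induces an isomorphism $\tilde{P}^{\tp} \cong \tilde{P}_H$. So Corollary \ref{cor: rank four} and Lemma \ref{lem: universal} give an $H$-homomorphism $g : P_H \rightarrow \tilde{P}^{\tp}$ which is non-zero on the highest weight space. Let $P \subset \tilde{P}$ be the $G$-submodule generated by $g(P_H)$. It contains $\tilde{P}_{2\omega}$, so it is $\alpha$-admissible. By Lemma \ref{lem: Levi} we have $P^{\tp} = g(P_H)$.

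Squaring functions embeds $Y = \nabla(\omega)^{(1)}$ in $\nabla(2\omega)$, and $Y^{\tp} \cong \nabla_H(\omega_2)^{(1)}$. The space $\Hom_H(P_H, \nabla(2\omega)^{\tp})$ is one-dimensional by Frobenius reciprocity. Hence the two compositions
\begin{equation*}
P_H \overset{g}{\rightarrow} \tilde{P}^{\tp} \rightarrow \nabla(2\omega)^{\tp}, \qquad P_H \twoheadrightarrow Y^{\tp} \hookrightarrow \nabla(2\omega)^{\tp}
\end{equation*}
agree up to a non-zero scalar. So the image of $P$ in $\nabla(2\omega)$ is the submodule of $Y$ generated by $Y^{\tp}$. Write this image as $Z^{(1)}$, and let $M := P \cap \nabla(\mu)$ be the kernel. Then
\begin{equation*}
(Y/Z^{(1)})^{\tp} = 0 \qquad \text{and} \qquad M^{\tp} = g(M_H).
\end{equation*}

By the first equality, every composition factor $L(\nu)$ of $\nabla(\omega)/Z$ has $\nu \le \omega$ and $\nu_d = 0$. The list of dominant weights in Lemma \ref{lem: lattices} shows that $\nu = 0$, which proves (ii). Now let $L(\lambda)$ be a composition factor of $M$. Then $\lambda \le \mu$, so the coordinates of $\lambda$ are integers and are at most $2$. If $\lambda_d = 2$, then $L_H(\lambda_{d+1}, \dots, \lambda_n)$ is a composition factor of $M_H$ by the second equality. So (iii) follows from Corollary \ref{cor: rank four}.
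\end{proof}

\begin{corollary}\label{cor: small rank}
There are a restricted weight $\lambda$ as in Proposition \ref{prop: sequence}(iii) and an integer $i>0$ such that $\Ext^i_G(L(\lambda), \E) \neq 0$. For this weight, $\St \otimes L(\lambda)$ has no good filtration.
\end{corollary}
\begin{proof}
By Theorem \ref{thm: obstruction} and Propositions \ref{prop: cohomology} and \ref{prop: sequence}, we have $\Ext^i_G(M, \E) \neq 0$ for some $i>0$. So $\Ext^i_G(L(\lambda), \E) \neq 0$ for a composition factor $L(\lambda)$ of $M$.

Suppose that $\lambda$ is not restricted. Since $\mu$ and $(2^d,1,1,0,0)$ are restricted, we have $\lambda_d \le 1$. In type $B_5$ this forces $\lambda = (1^5) = 2\omega_5$. In types $C_6$ and $D_6$ we have $\lambda_1 \le 2$ and $\lambda_2 \le 1$, and the sum of the coordinates is even. This forces $\lambda = 2\omega_1$, or in type $D_6$ possibly $\lambda = (1^5, \pm 1)$. In every case $\lambda = 2\nu$ with $\nu$ minuscule, so $L(\lambda) = \Delta(\nu)^{(1)}$. Lemma \ref{lem: LHS} now gives
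\begin{equation*}
\Ext^i_G(L(\lambda), \E) \cong \Ext^i_G(\Delta(\nu), k) = 0,
\end{equation*}
a contradiction. So $\lambda$ is restricted.

In these types every simple module is self-dual. Hence $\Ext^i_G(\St, \St \otimes L(\lambda)) \neq 0$. Since $\St$ is a Weyl module, $\St \otimes L(\lambda)$ has no good filtration.
\end{proof}

\begin{theorem}\label{thm: all types}
Let $p=2$ and let $G$ be of type $B_n$ with $n \ge 5$, of type $C_n$ or $D_n$ with $n \ge 6$, or of type $E_7$ or $E_8$. For every $r \ge 1$ there is a $2^r$-restricted weight $\lambda$ such that $\St_r \otimes L(\lambda)$ has no good filtration.
\end{theorem}
\begin{proof}
The group $G$ has a Levi subgroup whose derived group $G'$ is of type $B_5$, $C_6$ or $D_6$. Let $\lambda'$ be the weight of $G'$ from Corollary \ref{cor: small rank}. Extend it to a restricted weight $\lambda$ of $G$ which vanishes on the other simple coroots. By Lemma \ref{lem: Levi}, the truncation of $\St \otimes L(\lambda)$ to $G'$ is $\St_{G'} \otimes L_{G'}(\lambda')$, and truncation preserves good filtrations. So $\St \otimes L(\lambda)$ has no good filtration. For general $r$, the weight $2^{r-1}\lambda$ is $2^r$-restricted, and Steinberg's tensor product theorem gives
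\begin{equation*}
\St_r \otimes L(2^{r-1}\lambda) \cong \St_{r-1} \otimes (\St \otimes L(\lambda))^{(r-1)}.
\end{equation*}
This has no good filtration by Lemma \ref{lem: LHS}(iii).
\end{proof}

\subsection{An explicit weight in type $B$}
For $\Spin_{11}$ we can exclude all but one of the candidates in Corollary \ref{cor: small rank}. The module $N$ in the next proof is the Frobenius contraction of Gros and Kaneda \cite{GK}. We verify directly the properties of it that we need.

\begin{lemma}\label{lem: other weights}
Let $G = \Spin_{11}$ and $\lambda \in \{0, \omega_1, \omega_2, \omega_3, \omega_4, \omega_1 + \omega_3\}$. Then $\Ext^i_G(L(\lambda), \E) = 0$ for all $i>0$.
\end{lemma}
\begin{proof}
Put $L := L(\lambda)$, and define the $G$-module $N$ by $N^{(1)} = \Hom_{G_1}(\E, L)$. By self-duality and Lemma \ref{lem: LHS}(i), we have $\Ext^i_G(L, \E) \cong H^i(G, N)$. So it suffices to show that $N$ has a good filtration.

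The vector $s := s_+ \otimes s_-$ has weight zero. It generates $s_+ \otimes \St$ under $U_1^+$, and hence it generates $\E$ under $G_1$. Comparing dimensions gives $\E \cong \Dist(G_1) \otimes_{\Dist(T_1)} k$. So evaluation at $s$ is an isomorphism of $T$-modules
\begin{equation}\label{eq: contraction}
N^{(1)} \overset{\sim}{\rightarrow} \bigoplus_{\nu \in 2X(T)} L_\nu \subset L.
\end{equation}
For $\lambda \neq \omega_1 + \omega_3$ only $\nu = 0$ can occur, so $G$ acts trivially on $N$ and we are done. Now let $\lambda = \omega_1 + \omega_3 = (2,1,1,0,0)$. Then the weights of $N$ are among $0$ and the $\pm \epsilon_i$.

We claim that $e_{\epsilon_5} : N_0 \rightarrow N_{\epsilon_5}$ is surjective. Let $S \cong \mathrm{SL}_2$ be the subgroup of the short simple root $\epsilon_5$. By Lemma \ref{lem: isogeny}, $L$ is pulled back from the simple $\Sp_{10}$-module with the same highest weight, so $\Lie S$ kills $L$. The vectors $s_\pm$ generate copies $W_\pm \subset \St$ of the natural $S$-module. Any $G_1$-homomorphism $\E \rightarrow L$, restricted to $W_+ \otimes W_-$, factors through the coinvariants of $\Lie S$. These form a one-dimensional trivial $S$-module. So the map $N^{(1)} \rightarrow L$ in \eqref{eq: contraction} is $S$-equivariant.

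The claim therefore says that the root vector $e_{2\epsilon_5}$ of $\Sp_{10}$ maps $L_0$ onto $L_{2\epsilon_5}$. Using the contravariant form and the Weyl group, it is enough to show that $f_{2\epsilon_1}$ is injective on $L^{\tp}$, the sum of the weight spaces with first coordinate $2$. This is a simple $\Sp_8$-module by Lemma \ref{lem: Levi}, and $f_{2\epsilon_1}$ commutes with $\Sp_8$. For a highest weight vector $v$ we have
\begin{equation*}
e_{\epsilon_1 + \epsilon_2} e_{\epsilon_1 - \epsilon_2} f_{2\epsilon_1} v = e_{\epsilon_1 + \epsilon_2} f_{\epsilon_1 + \epsilon_2} v = 3v \neq 0.
\end{equation*}
So the kernel of $f_{2\epsilon_1}$ on $L^{\tp}$ is zero, which proves the claim.

Frobenius reciprocity gives a map $N \rightarrow \nabla(\omega_1)^{\oplus m}$ which is bijective in weight $\omega_1$, where $m = \dim N_{\omega_1}$. The group $G$ acts trivially on its kernel and its cokernel. Recall that $L(\omega_1)$ is the $10$-dimensional module with weights $\pm \epsilon_i$, and that $\nabla(\omega_1)/L(\omega_1) \cong k$. If the cokernel were non-zero, then a linear combination of the $m$ components would be a homomorphism $N \rightarrow \nabla(\omega_1)$ with image $L(\omega_1)$. It would kill $N_0$ but not $N_{\epsilon_5}$, contrary to the claim. So the map is surjective, and $N$ has a good filtration.
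\end{proof}

\begin{theorem}\label{thm: type B}
Let $p=2$ and $G = \Spin_{2n+1}$ with $n \ge 5$. Then $\St \otimes L(\omega_{n-3} + \omega_{n-1})$ has no good filtration.
\end{theorem}
\begin{proof}
For $n=5$, the restricted weights allowed by Proposition \ref{prop: sequence}(iii) are $\mu = \omega_2 + \omega_4$ and the weights in Lemma \ref{lem: other weights}. So the weight in Corollary \ref{cor: small rank} is $\omega_2 + \omega_4$. For $n>5$, truncate to the Levi subgroup of type $B_5$ as in the proof of Theorem \ref{thm: all types}.
\end{proof}

\appendix
\numberwithin{equation}{section}
\section{Filtrations, truncation and special isogenies}\label{sec: appendix}
Here we state the known results used above. Our main reference is \cite{Jan}.

\subsection{Good filtrations and the Steinberg module}

\begin{lemma}[{\cite[II.2.14, II.4.13--4.21, B.4]{Jan}, \cite{Mat}}]\label{lem: good filtrations}
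\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The group $\Ext^i_G(\Delta(\lambda), \nabla(\nu))$ vanishes unless $i=0$ and $\lambda = \nu$, in which case it has rank one. This also holds over $\Z$. A $G$-module $X$ has a good filtration if and only if $\Ext^1_G(\Delta(\lambda), X) = 0$ for all dominant $\lambda$.
\item Modules with a good filtration are closed under tensor products, and so are modules with a Weyl filtration.
\item If $X$ has a Weyl filtration and $\lambda$ is a maximal weight of $X$, then there is an embedding $\Delta(\lambda) \hookrightarrow X$ whose cokernel has a Weyl filtration.
\item We have $H^1(G, L(\lambda)) \cong \Ext^1_G(L(\lambda), k) \cong \Hom_G(\rad \Delta(\lambda), k)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[II.3.18, II.3.19, II.10.2]{Jan}}]\label{lem: Steinberg}
The module $\St_r = L((p^r-1)\rho)$ is self-dual, and it is both a Weyl module and an induced module. It is simple and injective over $G_r$. It is free of rank one over $\Dist(U^+_r)$, with a lowest weight vector as basis. For dominant $\nu$ we have
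\begin{equation*}
\St_r \otimes \nabla(\nu)^{(r)} \cong \nabla((p^r-1)\rho + p^r \nu),
\end{equation*}
and likewise for Weyl modules.
\end{lemma}

\begin{lemma}\label{lem: LHS}
Let $X$ be a $G$-module.
\begin{enumerate}[label=(\roman*)]
\item If $X$ is injective over $G_r$ and $X^{G_r} = N^{(r)}$, then inflation gives an isomorphism $H^i(G, N) \cong H^i(G, X)$.
\item The map $\Ext^i_G(X, k) \rightarrow \Ext^i_G(X^{(1)}, \E)$, $c \mapsto \iota \circ c^{(1)}$, is an isomorphism.
\item If $\St_r \otimes X^{(r)}$ has a good filtration, then so does $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{Jan}. Part (ii) is (i) for the module $(X^*)^{(1)} \otimes \E$. In the same way, (i) gives
\begin{equation*}
\Ext^1_G(\Delta(\nu), X) \cong \Ext^1_G(\St_r \otimes \Delta(\nu)^{(r)}, \St_r \otimes X^{(r)}).
\end{equation*}
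So (iii) follows from Lemmas \ref{lem: good filtrations} and \ref{lem: Steinberg}.
\end{proof}

\begin{lemma}\label{lem: Euler}
Let $Q$ be a $G_\Z$-module which is a finite $p$-group. Then $\sum_i (-1)^i \length H^i(G_\Z, Q)$ is a finite sum, and it equals the coefficient of $\chi(0)$ when $\ch Q$ is expanded in the characters $\chi(\lambda)$.
\end{lemma}
\begin{proof}
Both quantities are additive in short exact sequences. The statement holds for the induced modules over $\mathbb{F}_p$ by Lemma \ref{lem: good filtrations}(i). It follows for simple modules by induction on the highest weight, and then for all $Q$.
\end{proof}

\subsection{Truncation to Levi subgroups}
Let $\Sigma$ be a set of simple roots and $H$ the derived group of the corresponding Levi subgroup. It is simply connected. Fix a dominant weight $\lambda$. For a $G$-module $X$ with all weights $\le \lambda$, let $X^{\tp}$ be the sum of the weight spaces for the weights in $\lambda + \Z\Sigma$. This is an exact functor to $H$-modules. It is compatible with tensor products and Frobenius twists, if $\lambda$ is changed accordingly.

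\begin{lemma}\label{lem: Levi}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\nu \le \lambda$ be dominant. If $\nu \in \lambda + \Z\Sigma$, then $L(\nu)^{\tp} \cong L_H(\nu)$, and restriction of functions gives $\nabla(\nu)^{\tp} \cong \nabla_H(\nu)$. Otherwise both truncations vanish. In particular, truncation preserves good filtrations.
\item If $X' \subset X^{\tp}$ is an $H$-submodule, then the $G$-submodule of $X$ generated by $X'$ has truncation $X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), see \cite[II.2.11, II.5.21]{Jan}. For (ii), note that the connected centre of the Levi subgroup acts on $X^{\tp}$ by a character, and that the unipotent radical of the positive parabolic acts trivially on it. So $X'$ is stable under this parabolic. The submodule it generates is obtained by applying the distribution algebra of the opposite unipotent radical, whose augmentation ideal moves all weights out of $\lambda + \Z\Sigma$.
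\end{proof}

\subsection{Special isogenies}

\begin{lemma}[{\cite[\S 11]{Ste}, \cite[\S 7.1]{CGP}}]\label{lem: isogeny}
Let $p=2$. There are isogenies $\Spin_{2n+1} \rightarrow \Sp_{2n}$ for $n \ge 2$ and $\tau : F \rightarrow F$, where $F$ is of type $F_4$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item They are defined over $\mathbb{F}_2$ and preserve the chosen Borel subgroups. They map long root subgroups isomorphically to short ones, and short root subgroups to long ones by $t \mapsto t^2$.
\item The kernel has height one, and its Lie algebra is generated by the short root vectors. So a module descends along the isogeny if and only if it is killed by these vectors.
\item For the first isogeny, pullback of weights is the identity in the coordinates $\epsilon_i$.
\item The square of $\tau$ is the Frobenius endomorphism, and
\begin{equation*}
\tau^* \varpi_4 = \varpi_1, \qquad \tau^* \varpi_3 = \varpi_2, \qquad \tau^* \varpi_1 = 2\varpi_4, \qquad d\tau(f_{\beta_1}) = f_{\beta_4}.
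\end{equation*}
\end{enumerate}
\end{lemma}

\begin{thebibliography}{BNPS20b}

\bibitem[And01]{And} H.~H. Andersen, \emph{$p$-filtrations and the Steinberg module}, J. Algebra \textbf{244} (2001), 664--683.

\bibitem[AK08]{AK} H.~H. Andersen and U.~Kulkarni, \emph{Sum formulas for reductive algebraic groups}, Ad. Math. \textbf{217} (2008), 419--447.

\bibitem[Ant25]{Ant} J.~Antor, \emph{Geometric realizations of affine Hecke algebras with unequal parameters}, arXiv preprint, May 2025.

\bibitem[AE]{AE} J.~Antor and B.~Elias, \emph{Gradings on the Hecke category, and categorification with unequal parameters}, arXiv:2512.23827.

\bibitem[BNPS20a]{BNPS1} C.~P. Bendel, D.~K. Nakano, C.~Pillen and P.~Sobaje, \emph{Counterexamples to the tilting and $(p,r)$-filtration conjectures}, J. Reine Angew. Math. \textbf{767} (2020), 193--202.

\bibitem[BNPS20b]{BNPS2} C.~P. Bendel, D.~K. Nakano, C.~Pillen and P.~Sobaje, \emph{On tensoring with the Steinberg representation}, Transform. Groups \textbf{25} (2020), 981--1008.

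\bibitem[BNPS24]{BNPS3} C.~P. Bendel, D.~K. Nakano, C.~Pillen and P.~Sobaje, \emph{On Donkin's tilting module conjecture II: counterexamples}, Compos. Math. \textbf{160} (2024), 1167--1193.

\bibitem[CGP15]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[DS96]{DS} M.~F. Dowd and P.~Sin, \emph{On representations of algebraic groups in characteristic two}, Comm. Algebra \textbf{24} (1996), 2597--2686.

\bibitem[GK18]{GK} M.~Gros and M.~Kaneda, \emph{Contraction par Frobenius et modules de Steinberg}, Ark. Mat. \textbf{56} (2018), 319--332.

\bibitem[His84]{Hiss} G.~Hiss, \emph{Die adjungierten Darstellungen der Chevalley-Gruppen}, Arch. Math. \textbf{42} (1984), 408--416.

\bibitem[Hog82]{Hog} G.~M.~D. Hogeweij, \emph{Almost-classical Lie algebras I, II}, Indag. Math. \textbf{44} (1982), 441--460.

\bibitem[Jan91]{Jan1} J.~C. Jantzen, \emph{First cohomology groups for classical Lie algebras}, in: Representation theory of finite groups and finite-dimensional algebras, Progr. Math. \textbf{95}, Birkh\"auser, 1991, 289--315.

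\bibitem[Jan03]{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr. \textbf{107}, Amer. Math. Soc., 2003.

\bibitem[KN15]{KN} T.~Kildetoft and D.~K. Nakano, \emph{On good $(p,r)$-filtrations for rational $G$-modules}, J. Algebra \textbf{423} (2015), 702--725.

\bibitem[Mat90]{Mat} O.~Mathieu, \emph{Filtrations of $G$-modules}, Ann. Sci. \'Ecole Norm. Sup. \textbf{23} (1990), 625--644.

\bibitem[Ste63]{Ste} R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.

\end{thebibliography}
\end{document}
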